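\documentclass[pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Exact finite-size localization scenarios in condensation transitions:\\
a threshold at tail exponent $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how the participation ratio $Y_2$ of a factorized steady
state depends on the size $N$ at a small distance $\delta$ above the condensation
point. Simulations by Gotti, Iubini and Politi showed that $Y_2$ has a minimum in
$N$ for some single-site weights $f(\e)$ and not for others, and left the
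criterion open. For smooth tails $f(\e)\sim A\e^{-\beta}$ we prove that the
threshold is $\beta=5/2$, strictly inside the range of infinite variance.
Beyond a size independent of $\delta$, $Y_2$ is strictly decreasing if
$2<\beta<5/2$ and has exactly one minimum if $5/2<\beta<3$. At $\beta=5/2$ the
answer depends on the subleading tail, and the simulated model has no minimum.
The proof rests on an exact scaling function and on uniform estimates of the
corrections to it. We also obtain the position and the depth of the minimum,
with their prefactors, for $\beta\geq3$ and for log-normal and
stretched-exponential weights. Two of the numerical estimates of the crossover
exponent $\gamma$ are corrected.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec.intro}

A conserved quantity shared among the sites of a lattice need not spread evenly.
In many transport models the bulk can hold only a critical density, and any
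surplus gathers on one site. This real-space condensation occurs in zero-range
processes~\cite{EH}, in granular gases~\cite{Eggers} and in the Discrete
NonLinear Schr\"odinger (DNLS) equation~\cite{GILM}. Its thermodynamic limit is
well understood. Near the critical density, however, that limit is reached only
at very large sizes, and the way it is approached depends on the model.

We consider the Factorized Continuous Transport (FCT) models of
Ref.~\cite{GIP}. The energies $\e_1,\dots,\e_N$ are independent, with a bounded
probability density $f>0$ on $(0,\infty)$ of mean $h_c$, and are conditioned on
$\sum_i\e_i=Nh$. The control parameter is $\delta=h-h_c>0$. The order parameter
is the participation ratio, which we compare with its value for a single
condensate in an infinite system~\cite{GB}:
\be
Y_2(N,\delta)=\frac{\langle\e_1^2\rangle}{Nh^2},\qquad
Y_2^\infty=\frac{\delta^2}{h^2},\qquad
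R(N,\delta)=\frac{Y_2}{Y_2^\infty}=\frac{\langle\e_1^2\rangle}{N\delta^2}.
\ee
We say that $Y_2$ \emph{has a minimum} if its infimum over $N\geq1$ is attained.
Then $N^*$ denotes a minimizer and $R^{\min}=R(N^*,\delta)$. Otherwise $N^*$ is
the crossover size at which $R$ becomes of order one. The exponent $\gamma$ is
defined by $N^*=\delta^{-\gamma+o(1)}$.

Gotti, Iubini and Politi~\cite{GIP} found three scenarios numerically: a minimum
with $\gamma=3$ for $f\propto\exp(-\sqrt{3\e})$, a minimum with $\gamma=2$ for
$f\propto1/(b_0+\e^4)$, and no minimum, with $\gamma=4$, for
$f\propto1/(b_0+\e^{5/2})$. They asked which features of $f$ select the scenario.

The width of the critical region is known. For tails $\e^{-\beta}$ with
$2<\beta<3$, the partition function has a stable scaling form when $N\delta$ is
of order $N^{1/(\beta-1)}$~\cite{MEZ,EMZ,Godreche}. For integer masses with
$\beta>3$ or stretched-exponential weights, Armend\'ariz, Grosskinsky and
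Loulakis~\cite{AGL} located the onset of the condensate, using local limit
theorems of Nagaev and Doney; see also Ref.~\cite{CG} and the refinements in
Refs.~\cite{Smith,BH}. The participation ratio at such a first-order onset is
studied in Refs.~\cite{GILM,MGM}. These works do not decide for which weights
$Y_2$ is monotonic in $N$, which is the main question answered here.

We treat two classes of weights.

\head{Class P.} For large $\e$ the function $f$ is smooth, and there are $A>0$,
$\beta>2$ and $\nu>0$ such that
\be
(\e\partial_\e)^j\left[f(\e)-A\e^{-\beta}\right]=O(\e^{-\beta-\nu})
\quad\text{for every } j\geq0 .
\label{eq.P}
\ee
The weights $f\propto1/(b_0+\e^\beta)$ belong to it, with $\nu=\beta$.

\head{Class W.} As $\e\to\infty$,
\be
f(\e)=\e^{-3}\exp\left[-(1+o(1))W(\e)\right],
\label{eq.W}
\ee
where $W$ is continuous, nondecreasing and regularly varying with index
$a\in[0,1)$, and $\liminf W(\e)/\ln\e>0$. This class contains the power laws with
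$\beta>3$, the log-normal laws and the stretched exponentials.
\medskip

In Sec.~\ref{sec.scaling} we introduce the scaling function for $2<\beta<3$ and
prove that its shape changes at $\beta=5/2$. In Sec.~\ref{sec.stable} we show
that the exact sequence $Y_2(N,\delta)$ has the same shape (Theorem~1). The
marginal case $\beta=3$ is solved in Sec.~\ref{sec.marginal} (Theorem~2), and
class W in Sec.~\ref{sec.finite} (Theorem~3). Section~\ref{sec.discussion}
collects the scenarios and compares them with earlier work.

Throughout, $\xi_i=\e_i-h_c$, $x=N\delta$, and $p_N$ is the unconditioned density
of $S_N=\sum_{i\leq N}\xi_i$. The parameter $\delta$ lies in an arbitrary fixed
interval $(0,\delta_{\max}]$. Positive constants $c,C$ do not depend on $N$ or
$\delta$, and $\sim$ means that the ratio tends to one. Small sizes are
controlled by $\langle\e_1^2\rangle\geq h^2$, that is,
\be
R(N,\delta)\geq \frac{h_c^2}{N\delta^2}.
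\label{eq.trivial}
\ee

\section{The scaling function}
\label{sec.scaling}

Let $\alpha=\beta-1\in(1,2)$. For a function $F$ on the imaginary axis write
\be
[F](z)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}F(\omega)e^{z\omega}\,d\omega ,
\ee
and define, with principal branches,
\be
g=[e^{\omega^\alpha}],\qquad
m=[\alpha(\alpha-1)\omega^{\alpha-2}e^{\omega^\alpha}],\qquad
k=[\alpha^2\omega^{2\alpha-2}e^{\omega^\alpha}] .
\ee
The function $g$ is the smooth, everywhere positive density of the totally
asymmetric stable law. Integration by parts gives $z[F]=-[F']$, whence
$z^2g=m+k$ and $m'=-(\alpha-1)zg$. The scaling function of $R$ will be
\be
\Phi(z)=1-\frac{k(z)}{z^2g(z)}=\frac{m(z)}{z^2g(z)}
=\frac{\alpha-1}{z^2g(z)}\int_z^\infty y\,g(y)\,dy ,\qquad z>0 .
\label{eq.Phi}
\ee
Note that $z^2\Phi(z)$ is smooth and positive up to $z=0$.

For large $z$ we rotate the contour to the rays $\arg\omega=\pm3\pi/4$. By
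Watson's lemma, $[\omega^pe^{\omega^\alpha}]$ has the asymptotic series
$\sum_{n\geq0}z^{-1-p-n\alpha}/\{n!\,\Gamma(-p-n\alpha)\}$, which can be
differentiated term by term. Hence $g(z)\sim z^{-1-\alpha}/\Gamma(-\alpha)$ and
\be
\Phi(z)-1\sim
\begin{cases}
-c_\alpha z^{-\alpha}, & \alpha\neq3/2,\\
\frac{45}{8}z^{-3}, & \alpha=3/2,
\end{cases}
\qquad
c_\alpha=\frac{\alpha^2\Gamma(-\alpha)}{\Gamma(2-2\alpha)}
=\frac{2\alpha\,\Gamma(2\alpha-1)}{\Gamma(\alpha)}\cos\pi\alpha .
\label{eq.large}
\ee
The limit is approached from below exactly when $\alpha>3/2$. The same threshold
governs the whole curve.

\head{Proposition.} \emph{If $1<\alpha\leq3/2$, then $\Phi'(z)<0$ for all $z>0$.
If $3/2<\alpha<2$, then $\Phi$ has exactly one critical point $z_*$, and
$\Phi''(z_*)>0$, $0<\Phi(z_*)<1$.}

\pf We first write $\Phi$ as a thermal average. Put $\omega=z^{1/(\alpha-1)}w$
and $\tau=z^{\alpha/(\alpha-1)}$, so that
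$z\omega+\omega^\alpha=\tau(w+w^\alpha)$. We move the upper half of the contour
to the curve that underlies Zolotarev's representation of stable
densities~\cite{Zolotarev},
\be
w=re^{i\vartheta},\qquad
r^{\alpha-1}=\frac{\sin\vartheta}{|\sin\alpha\vartheta|},
\qquad \frac\pi\alpha<\vartheta<\pi ,
\ee
and the lower half to its conjugate. This is allowed because the singularity at
the origin is integrable and $\re w^\alpha\leq-c|w|^\alpha$ on the large
connecting arcs. On the curve,
\be
u\equiv-(w+w^\alpha)=\frac{r\sin[(\alpha-1)\vartheta]}{|\sin\alpha\vartheta|}
\ee
is real. It tends to $0$ as $\vartheta\to\pi$ and to $\infty$ as
$\vartheta\to\pi/\alpha$.

Let $v=w^{\alpha-1}$ and $\zeta=1/(1+\alpha v)$. Since $\im v>0$, the
differential $du=-(1+\alpha v)dw$ never vanishes. So $u\in(0,\infty)$
parametrizes the curve, with $dw/du=-\zeta$. Setting
$\rho(u)=-\im\zeta=\alpha|\zeta|^2\im v>0$, we find
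\be
g=\frac{z^{1/(\alpha-1)}}{\pi}\int_0^\infty e^{-\tau u}\rho\,du,\qquad
m=\frac{\alpha z}{\pi}\int_0^\infty e^{-\tau u}\,\frac{d\im v}{du}\,du
=\frac{\alpha z\tau}{\pi}\int_0^\infty e^{-\tau u}\im v\,du .
\ee
Since $z\tau=z^{2+1/(\alpha-1)}$, it follows that
\be
\Phi=\mathbb E_\tau Q\equiv
\frac{\int_0^\infty Q(u)\,e^{-\tau u}\rho(u)\,du}
{\int_0^\infty e^{-\tau u}\rho(u)\,du},
\qquad Q=|1+\alpha v|^2 .
\label{eq.average}
\ee

Next we find the shape of $Q$. Introduce
\be
q=\alpha^2\zeta^2v(1+v)=(1-\zeta)\left[1+(\alpha-1)\zeta\right].
\ee
From $w(1+v)=-u$ we get $u\,dv/du=(\alpha-1)\zeta v(1+v)$, and thus
$u\,d\zeta/du=-(1-1/\alpha)\zeta q$. Consequently
\be
u\frac{d\ln Q}{du}=\frac{2(\alpha-1)}{\alpha}\re q,\qquad
u\frac{d\arg q}{du}=\frac{\alpha-1}{\alpha}\,\im\zeta\,
\left[2-\alpha+4(\alpha-1)\re\zeta\right].
\label{eq.flow}
\ee
Here $\im\zeta<0$. Moreover $\re\zeta>0$, because $t\cot t$ decreases on
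$(0,\pi)$ and
\be
\re(1+\alpha v)=
\frac{\sin\vartheta\,\sin[(\alpha-1)\vartheta]}{|\sin\alpha\vartheta|}
\Big\{(\alpha-1)\cot[(\alpha-1)\vartheta]-\cot\vartheta\Big\}.
\ee
So $\arg q=\arg v+\arg(1+v)-2\arg(1+\alpha v)$ is strictly decreasing in $u$. Its
limits are $(\alpha-1)\pi$ at $u=0$ and $0$ at $u=\infty$. If $\alpha\leq3/2$,
then $\re q>0$ everywhere and $Q$ is strictly increasing. If $\alpha>3/2$, then
$\arg q$ crosses $\pi/2$ once, so $Q$ first strictly decreases and then strictly
increases.

In the first case $d\Phi/d\tau=-\mathrm{Cov}_\tau(u,Q)<0$. In the second we count
sign changes, as in the theory of total positivity~\cite{Karlin}. At a critical
point with value $\Phi_0$,
\be
\mathbb E_\tau(Q-\Phi_0)=\mathbb E_\tau\{u(Q-\Phi_0)\}=0,\qquad
\frac{d^2\Phi}{d\tau^2}=\mathbb E_\tau\{u^2(Q-\Phi_0)\}.
\ee
Being orthogonal to all affine functions of $u$, the function $Q-\Phi_0$ changes
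sign at least twice. By the shape of $Q$ it does so exactly twice, at $u_1<u_2$,
with signs $+,-,+$. Hence
\be
\frac{d^2\Phi}{d\tau^2}=\mathbb E_\tau\{(u-u_1)(u-u_2)(Q-\Phi_0)\}>0 .
\ee
Every critical point is thus a nondegenerate minimum, so there is at most one.
One exists, with value below $1$, by $\Phi(0^+)=\infty$ and
Eq.~(\ref{eq.large}). \done

\section{FCT models with $2<\beta<3$}
\label{sec.stable}

Convergence to a monotonic scaling function would not exclude a shallow minimum
outside the critical region. We therefore need estimates on the increments of
$Y_2$ that hold up to $N=\infty$. Define
\be
b=A\,\Gamma(-\alpha),\qquad b_N=(bN)^{1/\alpha},\qquad z=\frac{N\delta}{b_N},
\qquad \eta=\min(\nu,2-\alpha).
\ee
If $\nu=2-\alpha$, we first decrease $\nu$ slightly.

\head{Theorem 1.} \emph{Let $f$ be in class P with $2<\beta<3$. There is $N_0$,
independent of $\delta$, with the following properties.}

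\emph{(a) For $N\geq N_0$ and uniformly in $\delta$,
$R(N,\delta)=\Phi(z)\{1+O(N^{-\eta/\alpha})\}$.}

\emph{(b) If $\beta<5/2$, then $Y_2(N+1,\delta)<Y_2(N,\delta)$ for all
$N\geq N_0$. The same holds for $\beta=5/2$ if $\nu>1/2$ and $\delta$ is small.
In both cases, for small $\delta$, $Y_2>Y_2^\infty$ for every $N\geq1$ and $Y_2$
has no minimum.}

\emph{(c) If $\beta>5/2$, then $Y_2$ has a minimum for every $\delta$. For small
$\delta$, and with $N^*$ the first minimizer, $Y_2$ is strictly decreasing for
$N_0\leq N\leq N^*$ and strictly increasing for $N\geq N^*+1$. As $\delta\to0$,}
\be
N^*\sim(bz_*^\alpha)^{1/(\alpha-1)}\,\delta^{-(\beta-1)/(\beta-2)},\qquad
R^{\min}\to\Phi(z_*)\in(0,1).
\label{eq.Nstar1}
\ee

The starting point is a sum rule. The constraint gives
$\sum_i\e_i^2=x^2+2h_cx+Nh_c^2-\sum_{i\neq j}\xi_i\xi_j$, so that
\be
R=1+\frac{h_c(h_c+2\delta)}{N\delta^2}
-\left(1-\frac1N\right)\frac{\langle\xi_1\xi_2\rangle}{\delta^2}.
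\label{eq.sumrule}
\ee
With $L(s)=\int f(\e)e^{-s(\e-h_c)}d\e$, Fourier inversion yields, for $N\geq4$,
\be
p_N(x)=[L^N](x),\qquad
p_N(x)\langle\xi_1\xi_2\rangle=[(L')^2L^{N-2}](x).
\label{eq.Fourier}
\ee
For $F$ smooth on the imaginary axis away from the origin, we write $F=O_*(M)$ if
$(s\partial_s)^jF=O(M)$ for every $j\geq0$, uniformly in $N$. We use the
following standard estimate.

\head{Lemma 1.} \emph{If $F=O_*(|\omega|^pe^{-|\omega|})$ with $p>-1$, then
$(z\partial_z)^j[F](z)=O((1+z)^{-1-p})$ for $z>0$ and every $j\geq0$.}

\pf Since $z\partial_z[F]=-[(\omega F)']$, it suffices to take $j=0$. The case
$z\leq1$ is immediate. For $z>1$, split the integral smoothly at $|\omega|$ of
order $1/z$. The inner part is $O(z^{-1-p})$. After $n>p+1$ integrations by
parts, the outer part is at most
$Cz^{-n}\int_{1/z}^\infty t^{p-n}dt=O(z^{-1-p})$. \done

\noindent\textit{Proof of Theorem 1.} We first expand $\Psi=\ln L$ for small
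imaginary $s$. We have
\be
e^{-h_cs}L(s)=1-h_cs+bs^\alpha+
\int_0^\infty(e^{-s\e}-1+s\e)\left[f(\e)-A\e^{-\beta}\right]d\e .
\ee
Split $f-A\e^{-\beta}$ into a part with bounded support and a smooth part that
vanishes for $\e\leq1$. The first contributes an entire function that is
$O_*(|s|^2)$. In the second, $s\partial_s$ acts on the kernel as $\e\partial_\e$
and can be integrated by parts. By Eq.~(\ref{eq.P}), this contribution is
$O_*\big(\int_1^\infty\min(|s\e|^2,|s\e|)\,\e^{-\beta-\nu}d\e\big)$. Therefore
\be
\Psi(s)=bs^\alpha+O_*(|s|^{\alpha+\eta}).
\label{eq.Psi}
\ee

Let $\chi$ be a smooth even cutoff, equal to $1$ near the origin and supported
where $\re\Psi\leq-c|s|^\alpha$. For real $N$ define
\be
g_N=\left[\chi(\omega/b_N)\,e^{N\Psi(\omega/b_N)}\right],\qquad
k_N=\left[\chi(\omega/b_N)\,\{\partial_\omega N\Psi(\omega/b_N)\}^2
e^{N\Psi(\omega/b_N)}\right].
\label{eq.gN}
\ee
Since $f$ is a bounded density with finite mean, $L$ is square integrable, $L'$
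is bounded, and $\sup|L|<1$ outside any neighborhood of the origin. So for
integer $N$, Eq.~(\ref{eq.Fourier}) gives
\be
b_Np_N(x)=g_N(z)+O(e^{-cN}),\qquad
\frac{N^2}{b_N}p_N(x)\langle\xi_1\xi_2\rangle=k_N(z)+O(e^{-cN}).
\label{eq.cut}
\ee

By Eq.~(\ref{eq.Psi}), the difference $\Delta=N\Psi(\omega/b_N)-\omega^\alpha$ is
$O_*(b_N^{-\eta}|\omega|^{\alpha+\eta})$. The bound persists under $N\partial_N$,
because $N\partial_N\Delta=(1-\alpha^{-1}\omega\partial_\omega)\Delta$. On the
support of the cutoff,
\be
e^{N\Psi(\omega/b_N)}-e^{\omega^\alpha}
=\Delta\int_0^1e^{\omega^\alpha+t\Delta}dt,\qquad
\re(\omega^\alpha+t\Delta)\leq-c|\omega|^\alpha ,
\ee
and the cutoff differs from $1$ only for $|\omega|\geq cb_N$. The integrands of
$g_N-g$ and $k_N-k$, and their images under powers of $N\partial_N$, are
therefore $O_*(b_N^{-\eta}|\omega|^pe^{-|\omega|})$, with $p=\alpha+\eta$ and
$p=2\alpha-2+\eta$ respectively.

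Let $D$ be the operator $N\partial_N$ at fixed $\delta$, that is,
$D=N\partial_N|_z+(1-1/\alpha)z\partial_z$. Put $\varrho=\{b_N(1+z)\}^{-\eta}$.
Lemma~1 gives, for $j=0,1,2$,
\be
|D^j(g_N-g)|\leq C\varrho\,(1+z)^{-1-\alpha},\qquad
|D^j(k_N-k)|\leq C\varrho\,(1+z)^{1-2\alpha}.
\ee
By Sec.~\ref{sec.scaling}, $D^jg$ and $D^jk$ obey the same bounds without the
factor $\varrho$, and $g\geq c(1+z)^{-1-\alpha}$.

Let $\tilde R$ be the right-hand side of Eq.~(\ref{eq.sumrule}) with
$\langle\xi_1\xi_2\rangle/\delta^2$ replaced by $k_N/(z^2g_N)$. It is a smooth
function of large real $N$. Put $U(z)=z^{-2}(1+z)^{2-\alpha}$. We have
\be
\frac1{N\delta^2}=\frac{\{b_N(1+z)\}^{\alpha-2}}{b}\,U\leq C\varrho\,U,
\qquad \frac1N\leq C\varrho ,
\ee
the latter because $b_N(1+z)\leq CN$. Altogether, for large $N$ and all $\delta$,
\be
|D^j(\tilde R-\Phi)|\leq C\varrho\,U\quad(j=0,1,2),\qquad
|R-\tilde R|\leq Ce^{-cN}U .
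\label{eq.key}
\ee
The second bound, for integer $N$, follows from Eq.~(\ref{eq.cut}), since $1/g_N$
is bounded by a power of $N$.

(a) This follows from Eq.~(\ref{eq.key}) and $U\leq C\Phi$.

(b) For $\alpha<3/2$, the Proposition and the behavior of $\Phi$ at $0$ and
$\infty$ give $D\Phi\leq-cU$ for all $z>0$. Since $\varrho\leq b_N^{-\eta}$, for
$N\geq N_0$ we obtain
\be
R(N+1,\delta)-R(N,\delta)\leq-\left(c/N-Ce^{-cN}\right)U<0 .
\ee
For $\alpha=3/2$ we only have $D\Phi\leq-cU(1+z)^{-3/2}$. But $\nu>1/2$ gives
$\eta=1/2$, and then
\be
\varrho\,(1+z)^{3/2}=b_N^{-1/2}+\delta/b .
\ee
This is small for large $N$ and small $\delta$, so the same argument applies; the
exponential error stays negligible because $z\leq CN$. In both cases $R$
decreases to $1$ on $N\geq N_0$. For $N<N_0$ and small $\delta$, $R>1$ by
Eq.~(\ref{eq.trivial}).

(c) Choose $d>0$ such that $N^2\partial_N^2\Phi=D^2\Phi-D\Phi\geq c$ for
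$|z-z_*|\leq2d$. For $|z-z_*|\geq d$ we have $|D\Phi|\geq cU$, so, as in (b), the
increments of $R$ have the sign of $z-z_*$ there. For $|z-z_*|\leq2d$,
Eq.~(\ref{eq.key}) shows that the second differences of $R$ are at least
$c/N^2-Ce^{-cN}>0$. Hence on $N\geq N_0$ the increments change sign at most once,
and at most one of them vanishes. They are eventually positive, so a minimum
exists. For small $\delta$, Eq.~(\ref{eq.trivial}) excludes minimizers with
$N\leq1/\delta$. Part (a) then gives $z\to z_*$ at $N^*$, which is
Eq.~(\ref{eq.Nstar1}). \done

The condition on $\nu$ at $\beta=5/2$ cannot be dropped. Suppose that
$f=A\e^{-5/2}+A'\e^{-5/2-\nu}$ for large $\e$, with $A'>0$ and $0<\nu<1/2$. Then
$\Psi=bs^{3/2}+A'\Gamma(-\frac32-\nu)s^{3/2+\nu}+O_*(|s|^2)$, and
\be
(\Psi')^2e^{N\Psi}=\tfrac94b^2s+c\,s^{1+\nu}
+O_*\!\left(|s|^{1+\min(2\nu,1/2)}\right)+O_*\!\left(N|s|^{5/2}\right),
\qquad c>0 .
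\ee
Multiply by $\chi$ and invert, at fixed $\delta$. The first term decays faster
than any power of $x$. The second is asymptotic to
$cx^{-2-\nu}/\Gamma(-1-\nu)>0$, and it dominates the others by Lemma~1. Since
$p_N(x)\sim NAx^{-5/2}$, the correlation $\langle\xi_1\xi_2\rangle$ is positive
and of order $N^{-1/2-\nu}\gg1/N$. By Eq.~(\ref{eq.sumrule}), $R$ tends to $1$
from below, so this model has a minimum although its scaling function has none.

\section{The marginal model $\beta=3$}
\label{sec.marginal}

At $\beta=3$ the variance diverges logarithmically, and an iterated logarithm
appears.

\head{Theorem 2.} \emph{Let $f$ be in class P with $\beta=3$. For small $\delta$,
$Y_2$ has a minimum, and as $\delta\to0$}
\be
N^*\sim\frac{2A}{\delta^2}\ln\frac1\delta\;\ln\ln\frac1\delta,\qquad
R^{\min}\sim\frac1{2\ln\ln(1/\delta)} .
\ee

Here and in the next section we use a simple lower bound. Keeping only
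configurations in which exactly one $\xi_i$ exceeds $x/2$ gives
\be
p_N(x)\geq N\,\mathbb P\Big(|S_{N-1}|<\frac x2,\ \max_{i<N}\xi_i\leq\frac x2\Big)
\inf_{x/2\leq\xi\leq3x/2}f(h_c+\xi).
\label{eq.onejump}
\ee

\pf Subtracting $A\e^{-3}$ from $f$ on $\e>1$ and arguing as for
Eq.~(\ref{eq.Psi}), we find $\Psi=-\frac A2s^2\ln s+O_*(|s|^2)$. Now let $b_N$ be
the large root of $b_N^2=AN\ln b_N$, and put $\lambda=\ln b_N$ and $z=x/b_N$.
Then $N\delta^2=A\lambda z^2$ and
\be
N\Psi(\omega/b_N)=\frac{\omega^2}{2}
+O_*\!\left(\lambda^{-1}|\omega|^2(1+|\ln|\omega||)\right).
\ee
Take $\chi$ supported where $|s|\leq1/e$ and $\re\Psi\leq-c|s|^2\ln(1/|s|)$. On
its support, for $|\omega|\geq1$,
\be
\re N\Psi\leq-c|\omega|^2\,\frac{\lambda-\ln|\omega|}{\lambda}
\leq-\frac{c|\omega|^2}{1+\ln|\omega|}.
\ee
Define $g_N$ and $k_N$ by Eq.~(\ref{eq.gN}), and let $\phi$ be the standard
normal density. Lemma~1 with $p=3/2$ gives
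\be
|g_N-\phi|+|k_N-(z^2-1)\phi|\leq C\lambda^{-1}(1+z)^{-5/2}.
\label{eq.gauss}
\ee
The errors in Eq.~(\ref{eq.cut}) are smaller than this bound, so we absorb them
into $g_N$ and $k_N$. The variable $S_N/b_N$ is asymptotically normal, and
$N\,\mathbb P(\xi_1>x/2)\leq C/(\lambda z^2)$. For large $z$,
Eq.~(\ref{eq.onejump}) therefore gives
\be
g_N(z)\geq\frac{c}{\lambda z^3}.
\label{eq.glow}
\ee
The sum rule reads $R=1-(1-1/N)k_N/(z^2g_N)+O(\lambda^{-1}z^{-2})$. Fix
$0<t_-<1<t_+$ and let $N\to\infty$. There are three regions.

(i) If $z^2\leq2t_-\ln\lambda$, then $\phi\geq c\lambda^{-t_-}$. By
Eq.~(\ref{eq.gauss}), $k_N/g_N=z^2-1+o(1)$, so $R\sim z^{-2}$.

(ii) If $z^2\geq2t_+\ln\lambda$, then Eqs.~(\ref{eq.gauss}) and (\ref{eq.glow})
give $|k_N|/(z^2g_N)\leq C(\lambda z^3\phi+z^{-3/2})\to0$, so $R\to1$.

(iii) In between, we use
$\langle\e_1^2\rangle=\int\e^2f(\e)\,p_{N-1}(x-\xi)\,d\e/p_N(x)$, where
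$\xi=\e-h_c$. Since $|e^{-s\xi}-L(s)|\leq\min\{2,C(1+\e)|s|\}$,
\be
|p_{N-1}(x-\xi)-p_N(x)|\leq\frac1{2\pi}\int|L|^{N-1}|e^{-s\xi}-L|\,|ds|
\leq\frac{C(1+\e)}{b_N^2}.
\ee
By Eq.~(\ref{eq.glow}) this is $o(p_N(x))$ for $\e\leq b_N/\lambda^2$.
Integrating over this range gives $\langle\e_1^2\rangle\geq(1-o(1))A\lambda$, that
is, $R\geq(1-o(1))z^{-2}$.

Now let $\delta\to0$. Sizes $N\leq1/\delta$ are excluded by
Eq.~(\ref{eq.trivial}). In regions (i) and (iii), $\lambda\sim\ln(1/\delta)$
whenever $z\geq1$. Since $t_\pm$ can be taken arbitrarily close to $1$, the
minimum is attained at $z^2\sim2\ln\ln(1/\delta)$, where $R\sim z^{-2}$ and
$N=A\lambda z^2/\delta^2$. \done

\section{FCT models with finite variance}
\label{sec.finite}

In class W the second moment $\mu_2$ and the variance $\sigma^2$ of $f$ are
finite. Spreading the excess $x$ over the bulk has the Gaussian cost $G/2$, where
$G=x^2/(N\sigma^2)$. Moving a fraction $r$ of it to one site saves $GJ(r)$ and
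costs about $r^aW(x)$. Accordingly we define
\be
J(r)=\frac{1-(1-r)_+^2}{2},\qquad
\kappa=\min_{0<r\leq1}\frac{r^a}{J(r)}=\frac{(2-a)^{2-a}}{(2-2a)^{1-a}} .
\ee
Let $X$ be the largest root of $\delta X=\kappa\sigma^2W(X)$, and put
\be
N_c=\frac X\delta,\qquad
\Lambda=\frac{N_c\delta^2}{\sigma^2}=\kappa W(X).
\ee
Both $X$ and $\Lambda$ diverge as $\delta\to0$.

This balance and the method of truncation and tilting are
classical~\cite{Nagaev}. For power laws and stretched exponentials, $N_c$ agrees
with the onset found for integer masses in Ref.~\cite{AGL}. To locate the minimum
of $Y_2$ we must also control the second moment, which rare condensates could
dominate, and do so for all $N$.

\head{Theorem 3.} \emph{Let $f$ be in class W. For small $\delta$, $Y_2$ has a
minimum, and as $\delta\to0$}
\be
N^*\sim N_c,\qquad Y_2(N^*,\delta)\sim\frac{\mu_2}{h_c^2N_c},\qquad
R^{\min}\sim\frac{\mu_2}{\sigma^2\Lambda}.
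\ee

We use two properties of regular variation (Theorems 1.5.2 and 1.5.3 of
Ref.~\cite{BGT}). First, $W(t\e)/W(\e)\to t^a$ locally uniformly in $t>0$.
Second, $W(\e)/\e$ is asymptotic to a nonincreasing function, which tends to
zero. For a cutoff $y$, let $\hat p_n$ be the density of $S_n$ restricted to the
event that all $\e_i\leq y$.

\head{Lemma 2.} \emph{Let $n,y\to\infty$.}

\emph{(a) Uniformly in real $x'$ and in $0\leq\theta\leq W(y)/(2y)$,}
\be
\hat p_n(x')\leq Cn^{-1/2}
\exp\left[-\theta x'+(1+o(1))\,n\sigma^2\theta^2/2\right].
\ee
\emph{The same bound holds with a factor $\e_1^2$ inserted in the integral
defining $\hat p_n$.}

\emph{(b) If $1\ll yx'/(n\sigma^2)\leq W(y)/3$, then}
\be
\hat p_n(x')=\frac{1+o(1)}{\sqrt{2\pi n\sigma^2}}
\exp\left[-(1+o(1))\frac{x'^2}{2n\sigma^2}\right],
\ee
\emph{and the mean of $\e_1^2$, given $S_n=x'$ and $\max_i\e_i\leq y$, tends to
$\mu_2$.}

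\pf There is $\e_0$ such that $\theta\e\leq\frac35W(\e)$ for $\e_0\leq\e\leq y$.
Thus $f(\e)e^{\theta\xi}\mathbf 1_{\e\leq y}$ is dominated by a fixed bounded
function with tail $\e^{-3}e^{-W(\e)/3}$, which has a finite second moment. Let
$M(\theta)=\int_0^yfe^{\theta\xi}d\e$. Since $\theta\to0$, dominated convergence
gives $M''(\theta)\to\sigma^2$ uniformly. Also
\be
0\leq1-M(0)=o(y^{-2}),\qquad 0\leq-M'(0)=o(y^{-1}).
\label{eq.M}
\ee

The tilted densities $\tilde f=fe^{\theta\xi}\mathbf 1_{\e\leq y}/M(\theta)$ are
uniformly bounded and converge to $f$ in $L^1((1+\e^2)d\e)$. Their characteristic
functions are therefore bounded in $L^2$, have a uniform second-order expansion
at the origin, and are uniformly smaller than $1$ in modulus away from it. By
Fourier inversion, the density $\tilde p_n$ of $S_n$ under $\tilde f$ satisfies
the local central limit theorem uniformly. In particular
$\tilde p_n\leq Cn^{-1/2}$.

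Part (a) follows from $\hat p_n(x')=M(\theta)^ne^{-\theta x'}\tilde p_n(x')$ and
Taylor's formula for $M$. With the factor $\e_1^2$, replace $\tilde p_n(x')$ by
$\int\e^2\tilde f(\e)\tilde p_{n-1}(x'-\xi)d\e\leq Cn^{-1/2}$.

For (b), Eq.~(\ref{eq.M}) shows that there is $\theta\sim x'/(n\sigma^2)$ with
$M'(\theta)/M(\theta)=x'/n$, and that $\ln M(\theta)\sim\sigma^2\theta^2/2$. The
local limit theorem at the mean gives the formula. It also shows that
$\tilde p_{n-1}(x'-\xi)/\tilde p_n(x')$ is bounded and tends to $1$ for fixed
$\xi$. Dominated convergence gives the last claim. \done

\noindent\textit{Proof of Theorem 3.} All limits are for $\delta\to0$.

(i) \emph{Lower bound for $1/\delta\leq N\leq2N_c$.} Take $y=c_0X$, with $c_0>0$
so small that $3\kappa c_0<c_0^a$. Lemma~2(b) applies to $n=N$ and $x'=x$. Given
$\max_i\e_i\leq y$, the mean of $\sum_i\e_i^2$ is thus $N(\mu_2+o(1))$. On the
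complementary event, $\sum_i\e_i^2\geq y^2=c_0^2\sigma^2\Lambda N_c\gg N$. Hence
$\langle\e_1^2\rangle\geq\mu_2-o(1)$.

(ii) \emph{Upper bound at $N=\lfloor tN_c\rfloor$, for fixed $0<t<1$.} Keep the
same $y$. Now $G\sim t\Lambda\sim t^{1-a}\kappa W(x)$. Choose $\eta>0$ with
$t^{1-a}<1-2\eta$. From $\kappa J(r)\leq\min(r,1)^a$ and the properties of $W$,
\be
GJ(\xi/x)\leq(1-2\eta)W(\e)\qquad\text{for all }\e>y .
\label{eq.gain}
\ee
Consider configurations with exactly $l\geq1$ energies above $y$, say
$\e_1,\dots,\e_l$. Necessarily $l\leq Nh/y\leq N/2$. Put
$r=\sum_{i\leq l}\xi_i/x$. We apply Lemma~2(a) with
$\theta=(1-r)_+\delta/\sigma^2$ to the remaining sites, and Lemma~2(b) to
$\hat p_N(x)\leq p_N(x)$. Since $J$ is concave with $J(0)=0$, it is subadditive,
and
\be
\frac{\hat p_{N-l}((1-r)x)}{p_N(x)}\leq e^{GJ(r)+o(\Lambda)}
\leq e^{o(\Lambda)}\prod_{i\leq l}e^{GJ(\xi_i/x)} .
\ee
The same bound holds with the squared energy of one remaining site inserted. Let
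$I_j=N\int_y^\infty\e^{j-3}e^{-\eta W(\e)}d\e$. By Eqs.~(\ref{eq.W}) and
(\ref{eq.gain}), these configurations contribute to $\langle\sum_i\e_i^2\rangle$
at most
\be
e^{o(\Lambda)}\sum_{l\geq1}\frac{NI_0^l+lI_2I_0^{l-1}}{l!}
\leq e^{o(\Lambda)}(NI_0+I_2)\,e^{I_0}.
\ee
Because $W\geq c\ln\e$, we have $I_2\leq CNe^{-\eta W(y)/2}\leq Ne^{-c\Lambda}$
and $I_0\leq I_2/y^2\leq e^{-c\Lambda}$. The contribution is $o(N)$, so
$\langle\e_1^2\rangle\leq\mu_2+o(1)$.

(iii) \emph{Lower bound for all $N\geq tN_c$, for fixed $t>1$.} Here
$G\geq(1+\eta)\kappa W(x)$ for some $\eta>0$. Fix $r\in(0,1)$ with
$r^a<(1+\eta)\kappa J(r)$, and a large constant $T$. Take $y=c_1x$, where
$0<c_1<r/2$ and $3Tc_1<c_1^a$. We claim that $\hat p_N(x)/p_N(x)\to0$ uniformly
in $N$.

If $G\leq TW(x)$, keep in $p_N(x)$ the configurations with one $\xi_i$ in
$[rx,rx+\sqrt N]$ and all other energies below $y$. Since
$\sqrt N/x=(\sigma^2G)^{-1/2}\to0$, Lemma~2(b) gives
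\be
\frac{p_N(x)}{\hat p_N(x)}\geq
c\,G^{-3/2}\exp\left[GJ(r)-r^aW(x)-o(G)\right]\to\infty .
\ee
If $G>TW(x)$, Lemma~2(a) with $\theta=TW(x)/x$ gives
$\hat p_N(x)\leq Ce^{-TW(x)/3}$. Equation~(\ref{eq.onejump}) and Chebyshev's
inequality give $p_N(x)\geq x^{-3}e^{-2W(x)}$. As $\ln x\leq CW(x)$, the claim
holds once $T$ is large enough.

Some energy thus exceeds $c_1x$ with probability tending to one, and
$R\geq c_1^2/2$.

By (ii), $\inf_NR=O(1/\Lambda)\to0$. By (iii) and Eq.~(\ref{eq.trivial}), the
infimum is attained, with $1/\delta\leq N^*\leq(1+o(1))N_c$. Comparing (i) with
(ii) for $t$ close to $1$ gives $N^*\geq(1-o(1))N_c$ and the value of the
minimum. \done

\section{Discussion}
\label{sec.discussion}

Table~\ref{tab} collects the results. There are three scenarios: (i)~no minimum
for $\beta<5/2$; (ii)~a single minimum, at which $Y_2$ is a finite fraction of
$Y_2^\infty$, for $5/2<\beta<3$; (iii)~a minimum at which $Y_2/Y_2^\infty$
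vanishes with $\delta$, for $\beta\geq3$ and for lighter tails. The second
scenario was not seen in Ref.~\cite{GIP}. The two power laws examined there in
detail lie on opposite sides of $\beta=3$, where the condensate changes from
anomalous to Gaussian~\cite{EMZ}. Theorem~1 shows that this change does not mark
the appearance of the minimum.

\begin{table}[h]
\caption{Localization scenarios for $\delta\to0$. The case $\beta=5/2$ belongs to
the first row if $\nu>1/2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Tail of $f$ & $\gamma$ & $N^*$ & $R^{\min}$\\
\hline
$2<\beta<5/2$ & $(\beta-1)/(\beta-2)$ & of order $\delta^{-\gamma}$
 & no minimum\\
$5/2<\beta<3$ & $(\beta-1)/(\beta-2)$
 & $(bz_*^{\beta-1})^{1/(\beta-2)}\,\delta^{-\gamma}$ & $\Phi(z_*)$\\
$\beta=3$ & $2$ & $2A\,\delta^{-2}\ln(1/\delta)\ln\ln(1/\delta)$
 & $1/\{2\ln\ln(1/\delta)\}$\\
$\beta>3$ & $2$ & $2(\beta-3)\sigma^2\,\delta^{-2}\ln(1/\delta)$
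 & $\mu_2/(N^*\delta^2)$\\
$\ln f\sim-B\ln^2\e$ & $2$ & $2B\sigma^2\,\delta^{-2}\ln^2(1/\delta)$
 & $\mu_2/(N^*\delta^2)$\\
$\ln f\sim-B\e^a$ & $(2-a)/(1-a)$
 & $(\kappa B\sigma^2)^{1/(1-a)}\,\delta^{-\gamma}$ & $\mu_2/(N^*\delta^2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The models simulated in Ref.~\cite{GIP} can now be revisited. The weight with
$\beta=5/2$ lies exactly at the threshold. It has $\nu=5/2$, so the absence of a
minimum is proved. Its exponent, however, is $\gamma=3$ and not $4$, and in the
delocalized region $z\ll1$ the decay of $Y_2$ is $N^{-2/3}$ and not $N^{-1/2}$.
The earlier estimates cut the second moment off at $\e=Nh$, whereas the
constraint cuts it off at the scale $b_N$ identified in Refs.~\cite{MEZ,EMZ}.

For $\beta=4$ one has $h_c=2$ and $\mu_2=8$. The value $\gamma=2$ is confirmed,
but with a logarithm: $N^*\sim8\delta^{-2}\ln(1/\delta)$ and
$Y_2(N^*,\delta)\sim\delta^2/\{4\ln(1/\delta)\}$. For
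$f=\frac32\exp(-\sqrt{3\e})$ one has $h_c=2$ and $\mu_2=40/3$, which gives
$N^*\sim882\,\delta^{-3}$, in agreement with $\gamma=3$. For
$f\propto\exp(-\e^{0.6})$ the preliminary estimate $\gamma=3$ must be replaced by
$7/2$, as the onset scale of Refs.~\cite{AGL,CG} also indicates.

The sum rule~(\ref{eq.sumrule}) explains the value $5/2$. The participation ratio
can fall below $Y_2^\infty$ only if $\langle\xi_1\xi_2\rangle$ is positive. At
large $N$ this correlation is set by the singularity
$(\Psi')^2\propto s^{2\beta-4}$, whose discontinuity across the negative axis
changes sign when $2\beta-4=1$.

Related thresholds are known for other questions. On a fixed lattice with growing
mass, Rafferty, Chleboun and Grosskinsky~\cite{RCG} proved that the canonical
measures fail to be stochastically ordered for $\beta>3/2$. Simon~\cite{Simon}
characterized the stable densities with a monotone likelihood ratio on the
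half-line. Through the last form of Eq.~(\ref{eq.Phi}), that property offers
another route to the monotonicity of $\Phi$ for $\alpha\leq3/2$. It does not give
the minimum for $\alpha>3/2$, its uniqueness, or the statements at finite $N$.

Some questions remain. We have not treated the DNLS-derived model with two
conservation laws, for which $\gamma=3$ follows from the analysis of
Ref.~\cite{GILM}. For $\beta\geq3$ and in class W we have located the global
minimum, but have not excluded other local extrema. Finally, the
representation~(\ref{eq.average}) may extend to the higher participation ratios,
and it would be interesting to know whether they share the threshold $\beta=5/2$.

\begin{thebibliography}{99}
\bibitem{EH} M. R. Evans and T. Hanney, J. Phys. A \textbf{38}, R195 (2005).
\bibitem{Eggers} J. Eggers, Phys. Rev. Lett. \textbf{83}, 5322 (1999).
\bibitem{GILM} G. Gradenigo, S. Iubini, R. Livi, and S. N. Majumdar,
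J. Stat. Mech. (2021) 023201.
\bibitem{GIP} G. Gotti, S. Iubini, and P. Politi, \emph{Finite-size localization
scenarios in condensation transitions}, arXiv:2010.11138.
\bibitem{GB} G. Gradenigo and E. Bertin, Entropy \textbf{19}, 517 (2017).
\bibitem{MEZ} S. N. Majumdar, M. R. Evans, and R. K. P. Zia,
Phys. Rev. Lett. \textbf{94}, 180601 (2005).
\bibitem{EMZ} M. R. Evans, S. N. Majumdar, and R. K. P. Zia,
J. Stat. Phys. \textbf{123}, 357 (2006).
\bibitem{Godreche} C. Godr\`eche, \emph{Condensation for random variables
conditioned by the value of their sum}, arXiv:1812.02513.
\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky, and M. Loulakis,
\emph{Zero-range condensation at criticality},
Stoch. Proc. Appl. \textbf{123}, 3466 (2013), arXiv:0912.1793.
\bibitem{CG} P. Chleboun and S. Grosskinsky, \emph{Finite size effects and
metastability in zero-range condensation}, arXiv:1004.0408.
\bibitem{Smith} N. R. Smith, J. Stat. Mech. (2025) 073202.
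\bibitem{BH} A. Bassanoni and O. Hamdi, \emph{Beyond the big jump: a perturbative
approach to stretched-exponential processes}, arXiv:2603.01829.
\bibitem{MGM} F. Mori, G. Gradenigo, and S. N. Majumdar, \emph{First-order
condensation transition in the position distribution of a run-and-tumble particle
in one dimension}, arXiv:2107.00338.
\bibitem{Zolotarev} V. M. Zolotarev, \emph{One-Dimensional Stable Distributions}
(American Mathematical Society, Providence, 1986).
\bibitem{Karlin} S. Karlin, \emph{Total Positivity}
(Stanford University Press, Stanford, 1968).
\bibitem{Nagaev} A. V. Nagaev, Theory Probab. Appl. \textbf{14}, 51 (1969).
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels,
\emph{Regular Variation} (Cambridge University Press, Cambridge, 1987).
\bibitem{RCG} T. Rafferty, P. Chleboun, and S. Grosskinsky, \emph{Monotonicity
and condensation in homogeneous stochastic particle systems}, arXiv:1505.02049.
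\bibitem{Simon} T. Simon, \emph{Total positivity in stable semigroups},
arXiv:1412.0132.
\end{thebibliography}

\end{document}
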